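\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\calC}{{\cal C}}
\newcommand{\calD}{{\cal D}}
\newcommand{\calF}{{\cal F}}
\newcommand{\calG}{{\cal G}}
\newcommand{\calI}{{\cal I}}
\newcommand{\calK}{{\cal K}}
\newcommand{\calL}{{\cal L}}
\newcommand{\calN}{{\cal N}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\proofOf}[1]{\medskip\noindent{\bf Proof of #1:\ }}
\newcommand{\qed}{\hfill\rule{.5\baselineskip}{.55\baselineskip}\medskip}
\newcommand{\head}[1]{\medskip\noindent\underline{\bf #1}}
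\newcommand{\step}[1]{\medskip\noindent\underline{\it #1}}

\begin{document}

\title{Explicit solution and sharp error bounds for general\\
network control problems in the large deviation regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the control of a Markovian queueing network with finite buffers, where the cost is $Ee^{-c\sigma}$ and $\sigma$ is the time of the first overflow. Atar, Dupuis and Shwartz computed the exponential decay rate of the optimal cost, as the buffers grow, for queues in tandem. We compute it for every $c>0$ and every open multiclass network, allowing re-entrant routes, several input streams and random routing. The rate is the minimum of finitely many affine functions. Each of them belongs to a single bottleneck server and is determined by the root of one algebraic equation. A variational form of the solution also covers controlled routing, parallel servers and shared buffers. We show further that, for buffers of order $n$, the formula gives the optimal cost within a factor polynomial in $n$, and that an index policy achieves this accuracy. The polynomial factor cannot be dropped, even for two queues in tandem.
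\end{abstract}

\section{Introduction}

In \cite{ads}, Atar, Dupuis and Shwartz introduced a risk-sensitive control problem for Markovian queueing networks with finite buffers. The servers are scheduled so as to minimize $E_xe^{-c\sigma}$, where $\sigma$ is the first overflow time and $c>0$ is fixed. This cost is dominated by rare early overflows. They proved that for buffers of order $n$ its minimum is $e^{-nV+o(n)}$, where $V$ is the value of a differential game and the viscosity solution of a Hamilton--Jacobi--Bellman PDE. Their theory requires deterministic routing, and they point out that random or controlled routing would call for a substantial extension.

The PDE has been solved in two cases. A single server with several classes is treated in \cite{ads}, provided $c$ is large. Queues in tandem are treated in \cite{tandem}, whose main theorem is
\begin{equation}\label{eq:tandem}
V(x)=\min_{j}\ \beta_j\sum_{i\le j}(z_i-x_i),\qquad
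c+\la(1-e^{\beta_j})+\mu_j(1-e^{-\beta_j})=0,\quad\beta_j>0.
\end{equation}
Here $z_i$ are the buffer sizes, $\la$ is the arrival rate and $\mu_j$ are the service rates. The same paper proposes a policy but leaves its asymptotic optimality open. Neither paper estimates the $o(n)$ term. We know of no later explicit solution of this problem.

The present paper solves the problem for general open networks and all $c>0$. For multiclass networks with Markovian routing we obtain a closed form (Theorem~\ref{th:explicit}). It shows that each affine piece of $V$ is governed by the workload of a single server. We also prove that the $o(n)$ term is $O(\log n)$ (Theorem~\ref{th:main}), and that this order is optimal (Proposition~\ref{prop:sharp}). These bounds are new for queues in tandem as well. A policy computed from a quadratic program is shown to be asymptotically optimal (Proposition~\ref{prop:policy}), and a refinement of it attains the $O(\log n)$ bound. We do not determine the exact power of $n$ in the optimal cost of a given network.

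The proofs use neither the game nor viscosity solutions. The rate is an envelope of affine functions, as in Hopf's formula \cite{hopf,bareva}. Each affine function bounds the cost from below by a martingale argument. For the upper bound we smooth the envelope. Ordinary smoothing loses a factor $e^{C\sqrt n}$. We lose only a power of $n$, by making the curvature of the smoothed function very small at the gradients where the Hamiltonian leaves no slack. That finitely many such constraints suffice follows from a covering theorem of Hoffman \cite{hof}. Our finiteness arguments are also related to the theory of reverse convex programs of Hillestad and Jacobsen \cite{hiljac}.

Other work on control in the large deviation regime concerns different criteria. Atar, Goswami and Shwartz \cite{ags} treat a finite horizon risk-sensitive cost for parallel servers. Stolyar and Ramanan \cite{storam}, Venkataramanan and Lin \cite{venlin}, and Banerjee, Kanoria and Qian \cite{bkq} optimize steady state decay rates. The last two papers use policies that minimize the drift of a Lyapunov function. Ours are of the same kind, and go back to the back-pressure rule of \cite{taseph}. Smoothed minima of affine functions were used for importance sampling in uncontrolled networks by Dupuis, Sezer and Wang \cite{dsw}.

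Section 2 sets up the model and states the results. Section 3 interprets the solution, describes the policy and shows that the bounds are sharp. The main proofs are in Section 4.

Notation: $x\cdot y$ is the scalar product. Inequalities between vectors, and the positive part $q^+$, are understood coordinatewise. The unit vectors of $\R^J$ are $e_1,\ldots,e_J$. We set $e_0=0$, and $q_0=0$ for $q\in\R^J$. A polytope is the convex hull of a finite set. Unless stated otherwise, $C$ denotes a constant that depends only on the network and on $c$, and may change from line to line.

\section{Model and preliminaries}

\head{The queueing network control problem.}
There are $J$ classes of customers, and the index $0$ stands for the outside. Class $i$ has Poisson arrivals of rate $\la_i\ge0$. The classes in $\calI\doteq\{i:\la_i>0\}$ are called {\em inputs}, and the others are called {\em internal}. We assume $\calI\ne\emptyset$.

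Service is provided by finitely many {\em activities}, partitioned into sets $\calC_k$, one for each server $k$. Activity $a$ serves class $i(a)$ at exponential rate $\mu_a>0$. It then sends the customer to class $j\in\{0,\ldots,J\}$ with probability $P_{aj}$, where without loss of generality $P_{a\,i(a)}=0$. We call $j$ a {\em successor} of $a$ if $P_{aj}>0$. A class may have several activities, which allows for parallel servers and controlled routing. Throughout, the network is open in the following sense.

\begin{condition}\label{cond}
There is a function $\rk:\{0,\ldots,J\}\to\{0,\ldots,J\}$ with $\rk(0)=0$, such that each activity $a$ has a successor $j$ with $\rk(j)<\rk(i(a))$.
\end{condition}

A control value is a vector $u=(u_a)\ge0$ with $\sum_{a\in\calC_k}u_a\le1$ for all $k$. It is {\em pure} if its entries are $0$ or $1$. The queue length process $X$ has generator
\begin{align*}
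\calL^uf(x)={}&\sum_i\la_i[f(x+e_i)-f(x)]\\
&+\sum_au_a\mu_a1_{\{x_{i(a)}>0\}}\sum_{j=0}^JP_{aj}[f(x-e_{i(a)}+e_j)-f(x)].
\end{align*}
As in \cite{ads,tandem}, a control is an adapted process $u(t)$ for which $X$ solves the corresponding martingale problem.

\head{The domain and its boundary.}
For buffer sizes $z\in\N^J$ let
\[
G_z\doteq\{x\in\Z_+^J:\ x_i<z_i\text{ for }i\in\calI,\ \ x_j\le z_j\text{ for }j\notin\calI\},
\qquad N\doteq\min_{i\in\calI}z_i .
\]
Let $\sigma$ be the exit time of $X$ from $G_z$. The optimal cost is
\[
W_z(x)\doteq\inf E_xe^{-c\sigma},
\]
the infimum being over all controls. If $\calL^uf\ge cf$ on $G_z$ for all $u$, then $e^{-ct}f(X(t))$, stopped at $\sigma$, is a bounded submartingale. Hence under every control
\begin{equation}\label{eq:sub}
f(x)\le E_x\big[e^{-c\sigma}f(X(\sigma))\big].
\end{equation}

The controller can always protect an internal buffer by idling, but with feedback this may lead to deadlock. Write $i\to j$ if $j$ is a successor of an activity of class $i$. An {\em internal cycle} is a cycle of this relation that consists of internal classes. There is none in the networks of \cite{ads}, in feedforward networks, or when all classes are inputs.

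The scaled problem of \cite{ads,tandem} is recovered as follows. Given $z\in(0,\infty)^J$, let $z^n_i=\lceil nz_i\rceil$ for inputs and $z^n_j=\lfloor nz_j\rfloor$ for internal classes. Then
\[
V^n(x)\doteq-n^{-1}\log W_{z^n}(nx),\qquad x\in G^n\doteq n^{-1}G_{z^n}.
\]

\head{The Hamiltonian and the solution.}
For $q\in\R^J$ define
\[
I_a(q)\doteq\mu_a\Big(1-\sum_{j=0}^JP_{aj}e^{q_j-q_{i(a)}}\Big),\qquad
\La_u(q)\doteq\sum_i\la_i(e^{q_i}-1)-\sum_au_aI_a(q).
\]
Each $\La_u$ is convex and vanishes at $0$. Let
\[
\La(q)\doteq\min_{u\text{ pure}}\La_u(q)=\sum_i\la_i(e^{q_i}-1)-\sum_k\max_{a\in\calC_k}I_a(q)^+ .
\]
The Hamiltonian of \cite{ads,tandem} is $H(p)=c-\La(-p)$. In general it is neither convex nor concave. Define
\begin{equation}\label{eq:v}
\calK\doteq\{q\in\R_+^J:\La(q)\ge c\},\qquad
v(y)\doteq\inf_{q\in\calK}q\cdot y,\quad y\in\R_+^J .
\end{equation}
Our first result compares the optimal cost with $v$ for finite buffers.

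\begin{theorem}\label{th:main}
There is a finite set $Q\subset\calK$ such that $v(y)=\min_{q\in Q}q\cdot y$ on $\R_+^J$. There is also a constant $C$ with the following property. Suppose $N\ge2$ and $z_i\ge C\log N$ for all $i$. Let $x\in G_z$. If the network has an internal cycle, suppose in addition that $z_j-x_j\ge C\log N$ for all internal $j$. Then
\begin{equation}\label{eq:main}
C^{-1}e^{-v(z-x)}\le W_z(x)\le N^Ce^{-v(z-x)} .
\end{equation}
The upper bound is achieved by a stationary index policy that does not depend on the initial state.
\end{theorem}

Since $v$ is Lipschitz, the following is immediate.

\begin{corollary}\label{cor}
Fix $z\in(0,\infty)^J$. If there is no internal cycle, then
\[
\max_{x\in G^n}|V^n(x)-v(z-x)|=O(n^{-1}\log n).
\]
In general the same holds uniformly on $\{x\in G^n:x_j\le z_j-\eps\text{ for all internal }j\}$, for each $\eps>0$.
\end{corollary}

For deterministic routing, \cite{ads} identifies $\lim V^n$ with the viscosity solution of the PDE. That solution is therefore $V(x)=v(z-x)$.

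We next solve \eqref{eq:v} for the usual multiclass network, in which each class has exactly one activity. We then identify activities with classes. Fix a server $k$ and a set $S\subset\{1,\ldots,J\}$. Follow a customer that starts in class $i$, and let $\zeta$ be the total service time it requires from server $k$ before it first belongs to a class outside $S$ or leaves. Put $w_i(\theta)\doteq E_ie^{\theta\zeta}$. As long as these numbers are finite, conditioning on the first service gives
\begin{equation}\label{eq:w}
w_i=1\quad(i\notin S),\qquad
(\mu_i-\theta1_{\{i\in\calC_k\}})\,w_i=\mu_i\sum_{j=0}^JP_{ij}w_j\quad(i\in S).
\end{equation}
They are rational functions of $\theta$. Call $(k,S)$ {\em admissible} if there is $\theta>0$ for which all $w_i(\theta)$ are finite and
\begin{equation}\label{eq:theta}
\sum_i\la_i\big(w_i(\theta)-1\big)=c+\theta .
\end{equation}
Such a $\theta$ is unique, since the left side minus $\theta$ is convex and vanishes at $0$. For an admissible pair set $q^{k,S}_i\doteq\log w_i(\theta)$.

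\begin{theorem}\label{th:explicit}
Suppose each class has exactly one activity. Then for every $c>0$,
\[
v(y)=\min_{(k,S)\text{ admissible}}q^{k,S}\cdot y,\qquad y\in\R_+^J .
\]
\end{theorem}

Finally, we return to general activities and let the classes share buffers. Let $\calN\subset\R_+^J$ be a compact set of vectors, each of which has a positive entry at some input. Assume that
\[
\calG\doteq\{x\in\R_+^J:\nu\cdot x\le1\text{ for all }\nu\in\calN\}
\]
is bounded, and let $h(q)\doteq\max_{x\in\calG}q\cdot x$. A limit on the total population is an example. Let $W^n(x)$ be the optimal cost when $\sigma$ is the first time that $\nu\cdot X\ge n$ for some $\nu\in\calN$.

\begin{theorem}\label{th:shared}
Let $V(x)\doteq\inf_{q\in\calK}[h(q)-q\cdot x]$ for $x\in\calG$. There is a constant $C$, depending also on $\calN$, such that for $n\ge2$ and all $x\in\Z_+^J$ with $\max_{\nu\in\calN}\nu\cdot x<n$,
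\[
-C\le nV(x/n)+\log W^n(x)\le C\sqrt n .
\]
If $\calN$ is finite, then $V$ is the minimum of finitely many affine functions, and $\sqrt n$ can be replaced by $\log n$.
\end{theorem}

\section{Some remarks}

\subsection{Interpretation}

At $q=q^{k,S}$, equation \eqref{eq:w} gives $I_i(q)=\theta$ for $i\in S\cap\calC_k$ and $I_i(q)\le0$ for all other classes. Thus only server $k$ contributes to $\La(q)$, and it is indifferent among its classes in $S$. In the terminology of \cite{tandem} it is the bottleneck. Moreover, $e^{q\cdot x}$ is the moment generating function at $\theta$ of the work that the customers in state $x$ bring to server $k$ before they leave $S$. So Theorem~\ref{th:explicit} says that the decay rate is always set by one such workload. We write out three cases, with $y=z-x$.

{\em Re-entrant lines.} Let the route be $1\to2\to\cdots\to J\to0$, with arrivals of rate $\la$ to class $1$ only, and assign the classes to servers arbitrarily. Let $T_j$ be the set of classes $i\le j$ that have the same server as $j$. Let $\theta_j\in(0,\min_{i\in T_j}\mu_i)$ solve
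\[
\la\Big(\prod_{i\in T_j}\frac{\mu_i}{\mu_i-\theta}-1\Big)=c+\theta .
\]
Only sets $S=\{1,\ldots,j\}$ with $j\in\calC_k$ are needed. Indeed, replacing an admissible $S$ by its largest subset of this form leaves $w_1$ unchanged and does not increase any $w_i$. Hence
\[
V(x)=\min_j\sum_{i\in T_j}(y_1+\cdots+y_i)\log\frac{\mu_i}{\mu_i-\theta_j}.
\]
When each class has its own server this is \eqref{eq:tandem}, with $e^{\beta_j}=\mu_j/(\mu_j-\theta_j)$.

{\em A single server.} Suppose all classes are inputs and each customer is served once. Then
\[
V(x)=\min_{S\ne\emptyset}\sum_{i\in S}y_i\log\frac{\mu_i}{\mu_i-\theta_S},\qquad
\sum_{i\in S}\frac{\la_i\theta_S}{\mu_i-\theta_S}=c+\theta_S,\quad 0<\theta_S<\min_{i\in S}\mu_i .
\]
The formula of \cite{ads} for large $c$ consists of the terms with $|S|=1$. It can fail for small $c$. For example, take identical classes with $\la<\mu\le J\la$ and let $c\to0$. The term with $|S|=J$ tends to zero, while those with $|S|=1$ do not.

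{\em Jackson networks.} Let each class have its own server, and let $k\in S$. Let $\pi_i$ be the probability that a class $i$ customer reaches $k$ before leaving $S$, with $\pi_k=1$. Put $\tilde\la=\sum_i\la_i\pi_i$ and $\tilde\mu=\mu_k(1-\sum_jP_{kj}\pi_j)$. The pair $(k,S)$ is admissible when $\tilde\la>0$, and then
\[
q^{k,S}_i=\log\big(1+\pi_i(e^\beta-1)\big),\qquad
c+\tilde\la(1-e^{\beta})+\tilde\mu(1-e^{-\beta})=0,\quad\beta>0 .
\]

\subsection{The policy}\label{sec:policy}

Let $p_*$ be the smallest positive routing probability, and set
\begin{gather*}
D=\log\frac1{p_*},\qquad M_0=\log\Big(1+\frac{c+\sum_a\mu_a}{\min_{i\in\calI}\la_i}\Big),\\
M=M_0+JD+1,\qquad m=\lceil M+D+2\rceil .
\end{gather*}
Let $\hgt(i)=0$ for inputs. If there is no internal cycle, choose $\hgt(j)\in\{1,\ldots,J\}$ for internal $j$ so that $i\to j$ implies $\hgt(i)<\hgt(j)$. Otherwise let $\hgt(j)=J$ for all internal $j$. Given an integer $\tau\ge1$, we shrink the domain to
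\[
G'=\prod_i[l_i,z_i'],\qquad l_i=m\tau\,\rk(i),\qquad z'_i=z_i-m\tau\,\hgt(i).
\]
We assume that $z$ and the initial state $x\in G_z$ satisfy
\begin{equation}\label{eq:room}
\begin{array}{l}
z_i>2Jm\tau\ \text{ for all }i,\\
z_j-x_j\ge Jm\tau\ \text{ for all internal $j$, if there is an internal cycle.}
\end{array}
\end{equation}
Define a function on $\R^J$ by
\begin{equation}\label{eq:moreau}
\phi(x)\doteq\min_{x'\in G'}\Big[\frac{|x-x'|^2}{2\tau}-v(z'-x')\Big].
\end{equation}
Since $v$ is a minimum of finitely many linear functions, this is a convex quadratic program. The {\em index} of activity $a$ in state $x$ is
\begin{equation}\label{eq:index}
\mu_a\Big(1-\sum_{j=0}^JP_{aj}\,e^{\phi(x-e_{i(a)}+e_j)-\phi(x)}\Big).
\end{equation}
Under the {\em index policy}, each server performs an activity of largest index if that index is positive, and idles otherwise.

\begin{proposition}\label{prop:policy}
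Under \eqref{eq:room}, the index policy satisfies
\[
E_xe^{-c\sigma}\le\exp\{-v(z-x)+C(\tau+N/\tau)\}.
\]
\end{proposition}

The policy is thus asymptotically optimal in the scaled problem whenever $\tau\to\infty$ and $\tau/n\to0$. The policy of Theorem~\ref{th:main} has the same form, with $\tau$ of order $\log N$ and a modified $\phi$. The modification uses a finite set of numbers, independent of $z$, which we obtain by compactness rather than by a formula.

\subsection{Sharpness}

The logarithm in Corollary~\ref{cor} is already needed in the model of \cite{tandem}. The function used to show this resembles the harmonic functions constructed by Sezer \cite{sez} for uncontrolled tandem queues.

\begin{proposition}\label{prop:sharp}
Consider two queues in tandem with $\mu_1=\mu_2=\mu$. There is $\gamma>0$ such that for all $z\in\N^2$ and $x=(0,z_2)$,
\[
W_z(x)\ge(1+\gamma z_1)\,e^{-v(z-x)} .
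\]
\end{proposition}

\proof
Let $\rho=e^{-\beta_1}=e^{-\beta_2}$, so that $e^{-v(z-x)}=\rho^{z_1}$ at the given $x$. Since $c=(1-\rho)(\la/\rho-\mu)>0$, the number
\[
\gamma=\frac{\mu(1-\rho)^2}{\la/\rho-\mu\rho}
\]
lies in $(0,1-\rho)$. Put $\gamma'=1-\rho-\gamma$. In the coordinates $y=z-x$ define
\[
\ell=\gamma y_1-\gamma'y_2,\qquad f_0=\rho^{y_1},\qquad f_1=f_0+\rho^{y_1+y_2}\ell,\qquad f=\max(f_0,f_1).
\]
The increments of $f_1$ due to an arrival, a service at queue $1$ and a service at queue $2$ are, respectively,
\begin{gather*}
(\rho^{-1}-1)f_1-\gamma\rho^{y_1+y_2-1},\qquad
-(1-\rho)(\rho^{y_1}-\rho^{y_1+y_2}),\\
-\rho^{y_1+y_2}\big((1-\rho)\ell+\rho\gamma'\big).
\end{gather*}
By the choice of $\gamma$, their sum with weights $\la,\mu,\mu$ is $cf_1$. At states of $G_z$ with $\ell\ge0$ both service increments are nonpositive, so $\calL^uf_1\ge cf_1$ there for all $u$. Also $\calL^uf_0\ge cf_0$ everywhere. Since $f=f_1$ where $\ell\ge0$ and $f=f_0$ elsewhere, $\calL^uf\ge cf$ on $G_z$.

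At an exit through buffer $1$ we have $f=1$. At an exit through buffer $2$, from the state $y=(y_1,0)$, we have $f=\rho^{y_1}(1+\gamma y_1)\le(\rho(2-\rho))^{y_1}\le1$. Now \eqref{eq:sub} gives $W_z\ge f$, and $f=(1+\gamma z_1)\rho^{z_1}$ at $y=(z_1,0)$.
\qed

The restriction on $x$ in the presence of an internal cycle cannot simply be omitted. Let $1\to2\to3$, with arrivals of rate $\la$ to class $1$ only. Let class $3$ go to $2$ or to $0$, with probability $1/2$ each. Define $f=1$ outside $G_z$. In $G_z$ let $f=\frac12(1+c/\la)^{-(z_1-x_1)}$ if $x_2=z_2$ and $x_3=z_3$, and $f=0$ otherwise. When both internal buffers are full, every service causes overflow with probability at least $1/2$. It follows that $\calL^uf\ge cf$ on $G_z$, and so
\[
W_z(0,z_2,z_3)\ge\tfrac12(1+c/\la)^{-z_1}.
\]
On the other hand, \eqref{eq:theta} shows that $q_1^{k,S}>\log(1+c/\la)$ for every admissible pair. The upper bound in \eqref{eq:main} therefore fails at this state by an exponential factor.

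\section{Proof of the main results}

The first lemma is due to Hoffman \cite{hof}. We include a short proof.

\begin{lemma}\label{lem:cover}
If a polytope $F$ is covered by finitely many closed convex sets, then $F$ is a finite union of polytopes, each contained in one of these sets.
\end{lemma}

\proof
We use induction on $\dim F$, the case of a point being trivial. Given $q\in F$, take a closed cube centered at $q$ that meets only those covering sets that contain $q$. Let $F_q$ be its intersection with $F$. By induction, each facet of $F_q$ is a finite union of polytopes, each lying in a covering set that contains $q$. The convex hulls of $q$ with these polytopes lie in the same sets, and their union is $F_q$. By compactness, finitely many $F_q$ cover $F$.
\qed

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item[(a)] $\La(q^+)\ge\La(q)$ for all $q\in\R^J$.
\item[(b)] For each $q\in\calK$ there is $q'\in\calK\cap[0,M-1]^J$ with $q'\le q$.
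\item[(c)] Let $\Gamma\subset\R_+^J$ be a polyhedral cone and $b>0$. Then $\calK\cap\Gamma\cap[0,b]^J$ lies in the convex hull of a finite subset of $\calK\cap\Gamma\cap[0,b+1]^J$.
\end{enumerate}
\end{lemma}

\proof
(a) The arrival terms do not decrease. If $q_{i(a)}\le0$ then $I_a(q^+)\le0$, and otherwise $I_a(q^+)\le I_a(q)$.

(b) By the choice of $M_0$, we have $M_0e_i\in\calK$ for each input $i$. So we may assume that $q_i<M_0$ for all inputs. List $M_0$ and the entries of $q$ above it in increasing order. Reduce to $D$ every gap between consecutive values that exceeds $D$, keeping the entries $q_i\le M_0$ fixed. The resulting vector $q'$ satisfies $q'\le q$ and $q_i'\le M_0+JD$, and it has the same arrival terms. Moreover,
\[
q'_j-q'_i\ge\min(q_j-q_i,D),\qquad 0\le i,j\le J.
\]
If $q_j'-q'_{i(a)}\ge D$ for some successor $j$ of $a$, then $I_a(q')\le0$. Otherwise $I_a(q')\le I_a(q)$. Hence $\La(q')\ge\La(q)$.

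(c) The polytope $F=\Gamma\cap[0,b+1]^J$ is covered by the closed convex sets $\{\La_u\le c\}$, $u$ pure, together with ${\rm conv}(\calK\cap F)$. Apply Lemma~\ref{lem:cover}. Let $F_0$ be the union of the resulting polytopes that lie in ${\rm conv}(\calK\cap F)$. Then $F_0$ is closed and contains $F\cap\{\La>c\}$.

Let $q\in\calK\cap\Gamma\cap[0,b]^J$ and $t>1$. Convexity of the $\La_u$ gives $\La(tq)\ge t\La(q)>c$. Letting $t\downarrow1$ shows that $q\in F_0$. Finally, $F_0$ lies in the convex hull of finitely many vertices, each of which is a finite convex combination of points of $\calK\cap F$.
\qed

By (b) and (c), there is a finite set $Q\subset\calK\cap[0,M]^J$ with $v(y)=\min_{q\in Q}q\cdot y$. This is the first assertion of Theorem~\ref{th:main}. In particular, $v$ is concave, nondecreasing, and $M$-Lipschitz in each coordinate. Furthermore,
\begin{equation}\label{eq:vpos}
v(y)\le M\min_{i\in\calI}y_i,\qquad\text{and}\qquad v(y)>0\ \text{ if }\ \min_{i\in\calI}y_i>0 .
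\end{equation}
The first statement holds because $M_0e_i\in\calK$ for $i\in\calI$. The second holds because each $q\in Q$ has a positive entry at some input.

The gradients of our test function will lie in the set
\[
\calF\doteq\{q\in\R^J:\ q^+\cdot y\le v(y)\text{ for some $y\in\R_+^J$ with }v(y)>0\}.
\]

\begin{lemma}\label{lem:F}
The set $\calF$ is a finite union of polyhedra, and $\La\le c$ on $\calF$.
\end{lemma}

\proof
Let $q^+\cdot y\le v(y)$ with $v(y)>0$. If $\La(q)>c$, then by Lemma~\ref{lem:K}(a) and continuity, $tq^+\in\calK$ for some $t<1$. This gives $v(y)\le tv(y)$, a contradiction.

The orthant is a finite union of polyhedral cones on which $v$ is linear. Fix finitely many generators for each. Write $y=\sum_s\alpha_sy^s$ with $\alpha_s>0$, where the $y^s$ are generators of one cone. Then
\[
\sum_s\alpha_s[q^+\cdot y^s-v(y^s)]\le0 .
\]
The terms with $v(y^s)=0$ are nonnegative, and $v(y^s)>0$ for at least one $s$. So $q^+\cdot y^s\le v(y^s)$ for some $s$ with $v(y^s)>0$. Thus only the generators are needed in the definition of $\calF$, and each of them defines a polyhedron.
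\qed

Let $\Xi$ be the set of possible jumps, namely the $e_i$ for $i\in\calI$ and the $e_j-e_{i(a)}$ for successors $j$ of $a$. For pure $u$, let $r_u(\xi)$ be the total rate of the jump $\xi$ when no queue is empty. Then
\[
\La_u(q)=\sum_{\xi\in\Xi}r_u(\xi)(e^{q\cdot\xi}-1).
\]
The next lemma quantifies the slack in the inequality $\La\le c$.

\begin{lemma}\label{lem:slack}
For each $L>0$ there are a nonempty finite set $A\subset[-2L,2L]$ and $\kappa>0$ with the following property. For each $q\in\calF\cap[-L,L]^J$ there is a pure $u$ such that
\[
\La_u(q)\le c-\kappa\max_{\xi:\,r_u(\xi)>0}\dist(q\cdot\xi,A).
\]
\end{lemma}

\proof
By Lemmas~\ref{lem:cover} and~\ref{lem:F}, $\calF\cap[-L,L]^J$ is a finite union of polytopes, each contained in a set $\{\La_u\le c\}$ with $u$ pure. Let $A$ consist of the numbers $p\cdot\xi$, where $p$ is a vertex of one of these polytopes and $\xi\in\Xi$. Let $\delta>0$ be a lower bound for the gaps in $A$.

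Suppose $q$ lies in a polytope contained in $\{\La_u\le c\}$. Write $q=Ep$ for a random vertex $p$ of that polytope, and put $Z_\xi=p\cdot\xi$. Then
\[
c-\La_u(q)\ge E\La_u(p)-\La_u(q)=\sum_\xi r_u(\xi)\big[Ee^{Z_\xi}-e^{EZ_\xi}\big]
\ge\tfrac12e^{-2L}\sum_\xi r_u(\xi){\rm Var}\,Z_\xi .
\]
Let $Z$ take values in $A$, and suppose $EZ$ lies between consecutive points $\alpha<\alpha'$ of $A$. Then $E(Z-\alpha)(Z-\alpha')\ge0$, that is,
\[
{\rm Var}\,Z\ge(EZ-\alpha)(\alpha'-EZ).
\]
Hence ${\rm Var}\,Z_\xi\ge\frac\delta2\dist(q\cdot\xi,A)$, and the lemma follows.
\qed

\proofOf{Theorem~\ref{th:main} and Proposition~\ref{prop:policy}}

\step{The lower bound.}
Let $q\in Q$ and $f(x)=e^{q\cdot x}$. An empty queue has the same effect on the generator as setting the corresponding $u_a$ to zero. So $\calL^uf\ge\La(q)f\ge cf$ for all $u$. Since $q\cdot X(\sigma)\le q\cdot z+M$, inequality \eqref{eq:sub} gives $W_z(x)\ge e^{-M}e^{-q\cdot(z-x)}$. It remains to optimize over $q\in Q$.

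\step{The upper bound.}
We use the notation of Section~\ref{sec:policy} and assume \eqref{eq:room}. Let $R$ be a convex $C^1$ function on $\R^J$ with
\begin{equation}\label{eq:R}
R(0)=0,\qquad|\partial_iR|\le\tau\quad\text{for all }i.
\end{equation}
Define
\[
g(q)\doteq\sup_{x'\in G'}[q\cdot x'+v(z'-x')],\qquad
\phi(x)\doteq\max_{q\in\R^J}\Big[q\cdot x-g(q)-\frac\tau2|q|^2-R(q)\Big].
\]
For $R=0$ this is the function \eqref{eq:moreau}, by conjugate duality. We analyze the index policy \eqref{eq:index} for this $\phi$. The constants in Steps 1--3 do not depend on $R$ or $\tau$.

\step{Step 1. The gradient of $\phi$.}
The maximum defining $\phi(x)$ is attained at a unique point $q=q(x)$, which is a subgradient of the convex function $\phi$ at $x$. The first order condition says that
\begin{equation}\label{eq:foc}
x'=x'(x)\doteq x-\tau q-\nabla R(q)
\end{equation}
is a subgradient of $g$ at $q$. Since $v$ is concave, this means that $x'\in G'$ and that $x'$ attains the supremum defining $g(q)$. Thus
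\begin{equation}\label{eq:opt}
q\cdot(x''-x')\le v(z'-x')-v(z'-x''),\qquad x''\in G'.
\end{equation}
Take $x_i''=z_i'$ where $q_i>0$, and $x_i''=x_i'$ elsewhere. We obtain $q^+\cdot(z'-x')\le v(z'-x')$, and so
\begin{equation}\label{eq:inF}
q(x)\in\calF\quad\text{whenever}\quad v(z'-x'(x))>0 .
\end{equation}
Varying one coordinate in \eqref{eq:opt} shows that $q_i\le M$ if $x_i'<z_i'$, and that $q_i\ge0$ if $x_i'>l_i$.

Let $\bar x$ be the projection of $x$ on $G'$, and let $d=x-\bar x$. We claim that
\begin{equation}\label{eq:qd}
-1\le q_i-d_i/\tau\le M+1 .
\end{equation}
If $x_i'\ge\bar x_i$, the upper bound follows from \eqref{eq:R} and \eqref{eq:foc}. If $x_i'<\bar x_i$, then $x_i'<z_i'$ and $\bar x_i>l_i$, so $q_i\le M$ and $d_i\ge0$. Similarly, if $x_i'\le\bar x_i$, the lower bound follows from \eqref{eq:R} and \eqref{eq:foc}. If $x_i'>\bar x_i$, then $q_i\ge0$ and $d_i\le0$. This proves \eqref{eq:qd}.

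Put $L\doteq Jm+M+2$. For $x\in\prod_i[-1,z_i+1]$ we have $|d_i|\le Jm\tau+1$. Hence
\begin{equation}\label{eq:bounds}
|q_i|\le L,\qquad|x_i-x_i'|\le(L+1)\tau .
\end{equation}
Since $\phi(x)=q\cdot(x-x')-v(z'-x')-\frac\tau2|q|^2-R(q)$, it follows that
\begin{equation}\label{eq:close}
|\phi(x)+v(z-x)|\le C\tau,\qquad 0\le x\le z .
\end{equation}

\step{Step 2. The policy respects the constraints.}
Suppose that an activity $a$ of class $i$ has positive index at $x\in G_z$. The subgradient inequality gives $I_a(q(x))>0$. Therefore
\begin{equation}\label{eq:succ}
q_j<q_i+D\quad\text{for every successor $j$ of $a$.}
\end{equation}

We first show that $x_i>0$. If $x_i=0$, then $d_i=-l_i$, and \eqref{eq:qd} gives $q_i\le-m\,\rk(i)+M+1$. Let $j$ be a successor of smaller rank, possibly $j=0$. Then $q_j\ge-m\,\rk(j)-1$. So $q_j-q_i\ge m-M-2\ge D$, contrary to \eqref{eq:succ}. Thus the policy never tries to serve an empty queue.

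We next show that no internal buffer overflows. Put $\omega_j=d_j^+=(x_j-z_j')^+$. This is an integer, and it vanishes for inputs. By \eqref{eq:qd} and \eqref{eq:succ},
\begin{equation}\label{eq:omega}
\omega_j<\omega_i+m\tau\quad\text{for every internal successor $j$ of $a$.}
\end{equation}
Suppose there is no internal cycle. If such a $j$ had $x_j=z_j$, then
\[
\omega_j=m\tau\,\hgt(j)\ge m\tau(\hgt(i)+1)\ge\omega_i+m\tau,
\]
contrary to \eqref{eq:omega}.

Suppose now that there is an internal cycle. Let $b_s=(J+1-s)m\tau$. We claim that up to and including time $\sigma$,
\begin{equation}\label{eq:inv}
\sum_{j\in S}\omega_j\le b_1+\cdots+b_{|S|}\quad\text{for all }S\subset\{1,\ldots,J\}.
\end{equation}
Initially $\omega=0$, by \eqref{eq:room}. A first violation, for a set $S$, must be caused by a customer moving from some class $i$ to an internal class $j\in S$. Just before this move, \eqref{eq:inv} is an equality for $S$, and either $i\notin S$ or $\omega_i=0$. Applying \eqref{eq:inv} to $S\setminus\{j\}$ gives $\omega_j\ge b_{|S|}$. Applying it to $S\cup\{i\}$ when $i\notin S$ gives $\omega_i\le b_{|S|+1}$, and this bound is trivial when $\omega_i=0$. So $\omega_j\ge\omega_i+m\tau$, contrary to \eqref{eq:omega}. This proves \eqref{eq:inv}. For $S=\{j\}$ with $j$ internal, it says that $x_j\le z_j$.

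\step{Step 3. From the drift to the cost.}
Let $G^*$ be the set of $x\in G_z$ with $z_i-x_i>(L+1)\tau$ for all inputs $i$. Recall that $z_i'=z_i$ for inputs. By \eqref{eq:vpos}, \eqref{eq:inF} and \eqref{eq:bounds}, we have $q(x)\in\calF\cap[-L,L]^J$ on $G^*$. Define
\[
\calD_u(x)\doteq\sum_\xi r_u(\xi)\big(e^{\phi(x+\xi)-\phi(x)}-1\big).
\]
The index policy minimizes $\calD_u(x)$ over pure $u$. Suppose that for some $\eps>0$,
\begin{equation}\label{eq:drift}
\min_{u\text{ pure}}\calD_u(x)\le c(1+\eps),\qquad x\in G^* .
\end{equation}
Put $\eta=1/(1+\eps)$. We have $e^{\eta s}-1\le\eta(e^s-1)$ for all real $s$, and no empty queue is served. So under the policy, $\calL^ue^{\eta\phi}\le ce^{\eta\phi}$ on $G^*$.

Let $T\le\sigma$ be the exit time from $G^*$. The process $e^{-ct+\eta\phi(X(t))}$, stopped at $T$, is a supermartingale. By Step 2, on $\{T<\infty\}$ we have $0\le X(T)\le z$, and $z_i-X_i(T)\le(L+1)\tau$ for some input $i$. Hence $\phi(X(T))\ge-C\tau$, by \eqref{eq:vpos} and \eqref{eq:close}. Using also $v(z-x)\le MN$, we conclude that
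\begin{equation}\label{eq:cost}
E_xe^{-c\sigma}\le E_xe^{-cT}\le e^{C\tau+\eta\phi(x)}\le\exp\{-v(z-x)+C\tau+\eps MN\}.
\end{equation}

\step{Step 4. The drift estimate.}
Fix $x\in G^*$ and $\xi\in\Xi$. Write $q=q(x)$, $\tilde q=q(x+\xi)$ and $\Delta_\xi=(\tilde q-q)\cdot\xi$. By convexity of $\phi$, we have $\Delta_\xi\ge0$ and $\phi(x+\xi)-\phi(x)\le q\cdot\xi+\Delta_\xi$. With $C_1=e^{2L}(\sum_i\la_i+\sum_a\mu_a)$, the bounds \eqref{eq:bounds} give
\begin{equation}\label{eq:Du}
\calD_u(x)\le\La_u(q)+C_1\max_{\xi:\,r_u(\xi)>0}\Delta_\xi .
\end{equation}
Subtract \eqref{eq:foc} at $x$ from \eqref{eq:foc} at $x+\xi$, and take the scalar product with $\tilde q-q$. Since the subdifferential of $g$ is monotone,
\begin{equation}\label{eq:mono}
\Delta_\xi\ge\tau|\tilde q-q|^2+(\tilde q-q)\cdot(\nabla R(\tilde q)-\nabla R(q)).
\end{equation}

First take $R=0$. Since $|\xi|^2\le2$, \eqref{eq:mono} gives $\Delta_\xi\ge\tau\Delta_\xi^2/2$, so $\Delta_\xi\le2/\tau$. By Lemma~\ref{lem:F} and \eqref{eq:Du}, \eqref{eq:drift} holds with $\eps=2C_1/(c\tau)$. Then \eqref{eq:cost} proves Proposition~\ref{prop:policy}.

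For Theorem~\ref{th:main}, take $A$ and $\kappa$ from Lemma~\ref{lem:slack}. They do not depend on $z$, $\tau$ or $R$, because $L$ does not. Let $B=1+C_1/\kappa$. Define a convex $C^1$ function $\psi$ on $\R$ by $\psi(0)=\psi'(0)=0$ and
\[
\psi''(s)=\frac{B}{|s|+1/N}\,1_{\{|s|\le4L\}} .
\]
Set
\[
R(q)=\sum_{\xi\in\Xi}\sum_{\alpha\in A}[\psi(q\cdot\xi-\alpha)-\psi(-\alpha)],\qquad
\tau=\big\lceil|\Xi|\,|A|\,B\log(1+4LN)\big\rceil .
\]
Then \eqref{eq:R} holds, and $\tau\le C\log N$. The hypotheses of the theorem imply \eqref{eq:room} if the constant there is large enough.

Let $\alpha$ be a point of $A$ nearest to $q\cdot\xi$, and put $s=q\cdot\xi-\alpha$. Both $s$ and $s+\Delta_\xi=\tilde q\cdot\xi-\alpha$ lie in $[-4L,4L]$. Every summand of $R$ makes a nonnegative contribution to the right side of \eqref{eq:mono}. Keeping only the one indexed by $(\xi,\alpha)$, we get
\[
\Delta_\xi\ge\Delta_\xi\big[\psi'(s+\Delta_\xi)-\psi'(s)\big]\ge\frac{B\Delta_\xi^2}{|s|+\Delta_\xi+1/N}.
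\]
Hence $(B-1)\Delta_\xi\le|s|+1/N$, that is,
\[
C_1\Delta_\xi\le\kappa\big(\dist(q\cdot\xi,A)+1/N\big).
\]
For the $u$ provided by Lemma~\ref{lem:slack}, \eqref{eq:Du} now gives $\calD_u(x)\le c+\kappa/N$. So \eqref{eq:drift} holds with $\eps=\kappa/(cN)$, and \eqref{eq:cost} yields the upper bound in \eqref{eq:main}.
\qed

\proofOf{Theorem~\ref{th:explicit}}
Let $(k,S)$ be admissible and $q=q^{k,S}$. Then $q\ge0$, and $S\cap\calC_k\ne\emptyset$ by \eqref{eq:theta}. By \eqref{eq:w}, $I_i(q)=\theta1_{\{i\in\calC_k\}}$ for $i\in S$, and $I_i(q)\le0$ for $i\notin S$. So $\La(q)=c$ by \eqref{eq:theta}, and $q\in\calK$. By continuity of $v$, it remains to show that when all $y_i>0$, the infimum in \eqref{eq:v} is attained at some $q^{k,S}$.

For such $y$ the minimizers form a nonempty compact set. Let $q$ be a minimizer of largest Euclidean norm. Then $\La(q)=c$, since otherwise $q$ could be scaled down. Put
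\begin{gather*}
S=\{i:q_i>0\},\qquad\theta_k=\max_{i\in\calC_k}I_i(q)^+,\\
S_*=\bigcup_k\{i\in S\cap\calC_k:I_i(q)=\theta_k\}.
\end{gather*}
Call server $k$ {\em busy} if $\theta_k>0$, and let $n_*$ be the number of busy servers. Among the classes that maximize $q_i$, one of least rank has $I_i(q)>0$, by Condition~\ref{cond}. So $n_*\ge1$.

If $i\notin S$, then $I_i(q)\le0$. Equality holds only if $i$ has no successor in $S$, and in that case $I_i$ does not depend on the coordinates in $S$. In particular, for each busy server $k$ we can choose a class $i_k\in S_*\cap\calC_k$.

Consider the following linear equations for a vector $d$ supported on $S$, with all gradients evaluated at $q$:
\[
\begin{array}{ll}
\nabla I_i\cdot d=0, & i\in S_*\cap\calC_k,\ k\text{ not busy},\\[3pt]
\nabla I_i\cdot d=\nabla I_{i_k}\cdot d, & i\in S_*\cap\calC_k,\ i\ne i_k,\ k\text{ busy},\\[3pt]
\sum_i\la_ie^{q_i}d_i=\sum_{k\text{ busy}}\nabla I_{i_k}\cdot d. &
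\end{array}
\]
There are $|S_*|-n_*+1$ equations. A pure $u$ satisfies $\La_u(q)=c$ exactly when $\sum_{i\in\calC_k}u_iI_i(q)=\theta_k$ for every $k$. So the equations imply $\nabla\La_u(q)\cdot d=0$ for every such $u$.

Suppose they have a solution $d\ne0$. For small $\eps>0$ we then have $\La_u(q\pm\eps d)\ge c$ for all pure $u$. This follows from convexity if $\La_u(q)=c$, and from continuity otherwise. Hence $q\pm\eps d\in\calK$. Both points must be minimizers, and one of them has larger norm than $q$, a contradiction. Therefore
\[
|S|\le|S_*|-n_*+1 ,
\]
which forces $S_*=S$ and $n_*=1$.

Let $k$ be the busy server and $\theta=\theta_k$. We have shown that $w_i=e^{q_i}$ satisfies \eqref{eq:w} and \eqref{eq:theta}. It remains to check that $w_i=E_ie^{\theta\zeta}$. Since $w>0$, we have $\theta<\mu_i$ for $i\in S\cap\calC_k$. So on $S$ the system \eqref{eq:w} reads $w=\Pi w+b$, where
\[
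\Pi_{ij}=\frac{\mu_iP_{ij}}{\mu_i-\theta1_{\{i\in\calC_k\}}},\qquad b_i=\sum_{j\notin S}\Pi_{ij},
\]
and $\Pi$ is restricted to $S\times S$. The matrix $(\Pi_{ij}w_j/w_i)_{i,j\in S}$ is substochastic, with row sum less than one where $b_i>0$. By Condition~\ref{cond}, such a row can be reached from every class in $S$. Hence $\Pi^s\to0$ as $s\to\infty$, and $w=\sum_{s\ge0}\Pi^sb$. This series is $E_ie^{\theta\zeta}$, expanded over the customer's routes. So $(k,S)$ is admissible and $q=q^{k,S}$.
\qed

\proofOf{Theorem~\ref{th:shared}}
By compactness there is $t_0$ with $t_0\nu\in\calK$ for all $\nu\in\calN$. Let $\nu_*$ be the largest entry of a vector in $\calN$, and let $s(x)=1-\max_\nu\nu\cdot x$. Redefine $M=t_0\nu_*$, and define $m$ and $L$ from it as before.

For $x\in\calG$ we have $0\le V(x)\le t_0s(x)$. Also $x+s(x)e_i/\nu_*\in\calG$, so $h(q)-q\cdot x\ge q_is(x)/\nu_*$. Therefore
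\[
V(x)=\min_{q\in\calK\cap[0,M]^J}[h(q)-q\cdot x],\qquad x\in\calG .
\]
We use this formula to extend $V$ to $\R^J$. The extension is concave, nonincreasing, $M$-Lipschitz in each coordinate, and bounded above by $t_0s$. The lower bound on $W^n$ follows from \eqref{eq:sub} as before, since $q\cdot X(\sigma)\le nh(q)+M$ for these $q$.

For the upper bound, redefine
\[
\calF=\{q\in\R^J:\ h(q)-q\cdot x\le V(x)\text{ for some $x\in\calG$ with }V(x)>0\}.
\]
For $x\in\calG$ we have $h(q^+)=h(q)$ and $q^+\cdot x\ge q\cdot x$. So the scaling argument of Lemma~\ref{lem:F} gives $\La\le c$ on $\calF$.

Suppose $\calN$ is finite. Then the orthant is a finite union of polyhedral cones on which $h$ is linear. By Lemma~\ref{lem:K}(c), applied to each cone, $V$ is on $\calG$ the minimum of finitely many affine functions. Thus $\calG$ is a finite union of polytopes on which $V$ is affine. As in Lemma~\ref{lem:F}, only their vertices are needed in the definition of $\calF$. So $\calF$ is a finite union of polyhedra, and Lemma~\ref{lem:slack} holds for it.

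Now repeat Steps 1--4 with $z_i'=\infty$, with $n$ in place of $N$, and with $v(z'-x')$ replaced by $\tilde V(x')=nV((x'-l)/n)$. The function $g$ may take the value $+\infty$, but it is proper, closed and convex, which is all that was used. The changes are as follows.

To obtain \eqref{eq:inF}, suppose that $\tilde V(x')>0$. Then $\hat x=(x'-l)/n$ lies in $\calG$, because $V\le t_0s$. Taking $x''\in l+n\calG$ in \eqref{eq:opt} gives $h(q)-q\cdot\hat x\le V(\hat x)$, so $q\in\calF$. The proofs of \eqref{eq:qd} and \eqref{eq:bounds} are unchanged, and \eqref{eq:close} becomes $|\phi(x)+nV(x/n)|\le C\tau$ on $\R_+^J$. From Step 2 we need only that empty queues are not served. In Step 3 take
\[
G^*=\{x\in\Z_+^J:\ nV(x/n)>JM(L+1)\tau\}.
\]
On $G^*$ we have $\tilde V(x'(x))>0$, by \eqref{eq:bounds}. Since $V\le t_0s$, we also have $T\le\sigma$ and $nV(x/n)\le t_0n$. Thus \eqref{eq:drift} implies
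\[
E_xe^{-c\sigma}\le\exp\{-nV(x/n)+C\tau+\eps t_0n\}.
\]
Step 4 with $R=0$ and $\tau=\lceil\sqrt n\rceil$ gives the error $C\sqrt n$. For finite $\calN$, the second choice of $R$ and $\tau$ gives $C\log n$.
\qed

\end{document}
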